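\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\title{Identification of Point Sources with Arbitrary Amplitudes in the Heat Equation from a Minimal Number of Boundary Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask at how many boundary points the flux must be observed in order to identify point sources in the heat equation, when the amplitudes are arbitrary unknown integrable functions of time. On every smooth bounded domain in $\RR^d$, $d\geq3$, a given point source is determined by almost every choice of $d+1$ sensors, and the ball shows that this number is sharp. On a generic smooth domain with connected boundary, in any dimension $d\geq2$, all sums of $N$ point sources are determined by $2N$ sensors, while $2N-1$ sensors fail on every domain. We also characterize the sensor sets that determine one source in the ball, and show that in the plane any $4N-1$ sensors on one boundary curve determine $N$ sources, which is again sharp. The proofs combine a rank criterion for a matrix of Poisson kernels, the behavior of these kernels for large Laplace parameter, complex analysis on the boundary and domain perturbation.
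\end{abstract}

\section{Introduction}
Let $\Omega\subset\RR^d$, $d\geq2$, be a bounded connected open set with $C^\infty$ boundary and outward unit normal $\nu$, and let $T>0$. We are concerned with the problem
\begin{equation}\label{eqn:heat}
\left\{\begin{aligned}
\p_tu-\Delta u&=F&&\mbox{in }\Omega\times(0,T),\\
u&=0&&\mbox{on }\p\Omega\times(0,T),\\
u&=0&&\mbox{in }\Omega\times\{0\},
\end{aligned}\right.
\end{equation}
where $F$ is a sum of at most $N$ point sources, that is, an element of
\[
\cS_N=\Big\{\sum_{j=1}^Ng_j(t)\delta(x-p_j):\ p_j\in\Omega,\ g_j\in L^1(0,T)\Big\}.
\]
The inverse problem is to find the locations and the amplitudes from the flux $\p_\nu u$ on $Z\times(0,T)$, where $Z\subset\p\Omega$ is a finite set of sensors. It models, for instance, the search for emitters of a pollutant whose release history is unknown. We say that $Z$ \emph{determines $F$ in $\cS_N$} if no other element of $\cS_N$ produces the same data, and that $Z$ \emph{determines $\cS_N$} if this holds for every $F\in\cS_N$.

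Uniqueness for point sources is classical when the data are given on an open part of the boundary \cite{AE,EH}. The use of finitely many flux sensors goes back to Hettlich and Rundell \cite{HR}, who treated distributed sources in the disc; see also \cite{RZ}. Gu, Zhang and Zhang \cite{GZZ} located a point source of known constant amplitude in the disc with two sensors. The closest work to ours is that of Gong, Jin, Kian and Liu \cite{GJKL}, who recover one source together with its amplitude in two settings. In the unit ball, $d$ linearly independent sensors suffice if the amplitude is piecewise constant and nonzero initially \cite[Theorem 1.1]{GJKL}. If the amplitude has nonzero mean and is switched off before time $T$, then any three sensors suffice in a simply connected planar domain, and $d+1$ affinely independent sensors suffice in the ball \cite[Theorem 1.2 and Remark 3.1]{GJKL}. Subsequently Dalmasso, Cen and Kian \cite{DCK} recovered a measure $\mu$ in the disc from two sensors for $F=\sigma(t)\mu$, with $\sigma$ known and constant near $T$. They point out that the restriction to eventually constant amplitudes is common to the works on this problem, and that their own method is tied to the disc.

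Related results exist for interior sensors. Jin and Zhou \cite{JZ} found sharp sensor counts in the whole space for sources of constant positive strength. Neustroeva and Pyatkov \cite{N,PN} studied time-dependent intensities by means of asymptotics of Green's function. For boundary flux data, we know of no earlier result for unrestricted amplitudes, for several sources with independent unknown amplitudes, or for a domain other than the ball when $d\geq3$.

In this work we remove these three restrictions. The first result treats the two geometries of \cite{GJKL}.

\begin{theorem}\label{thm:special}
The following statements hold.
\begin{itemize}
\item[{\rm(i)}] Let $\Omega$ be the unit ball. Then $Z$ determines $\cS_1$ if and only if $Z$ is not contained in an affine hyperplane. If $Z$ consists of $d$ linearly independent points, then it determines $g(t)\delta(x-p)$ in $\cS_1$ for every $g$ if and only if $p$ does not lie on the diameter formed by the points equidistant from all the sensors.
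\item[{\rm(ii)}] Let $d=2$. Any $4N-1$ distinct points on one connected component of $\p\Omega$ determine $\cS_N$. On the disc, some sets of $4N-2$ points do not.
\end{itemize}
\end{theorem}

Thus the assumption on the amplitude in \cite[Theorem 1.1]{GJKL} is needed only for sources on one diameter, and there some assumption is unavoidable. Part (ii) with $N=1$ frees \cite[Theorem 1.2(ii)]{GJKL} from both assumptions on the amplitude. The next result shows that the count $d+1$ has nothing to do with the ball. ``Almost every'' refers to products of the surface measure.

\begin{theorem}\label{thm:general}
Let $d\geq3$, or let $d=2$ and $\Omega$ be simply connected.
\begin{itemize}
\item[{\rm(i)}] For every $p\in\Omega$, almost every $(d+1)$-tuple of boundary points determines $g(t)\delta(x-p)$ in $\cS_1$ for all $g\in L^1(0,T)$.
\item[{\rm(ii)}] Almost every $(2d+1)$-tuple of boundary points determines $\cS_1$, and almost every $2N(d+1)$-tuple determines $\cS_N$.
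\end{itemize}
\end{theorem}

The number $d+1$ in (i) cannot be lowered: no $d$ sensors have this property when $p$ is the center of a ball. By Fubini's theorem, (i) also implies that almost every fixed choice of $d+1$ sensors works for almost every location. A similar distinction between almost all and all locations occurs in the global positioning problem \cite{BK}.

The ball needs $d+1$ sensors because of its symmetries. The last result gives the exact minimal number on a generic domain, and this number does not depend on the dimension. Fix $r_0>0$ smaller than the width of a tubular neighborhood of $\p\Omega$, and let $\Theta=\{\theta\in C^\infty(\p\Omega):\|\theta\|_{L^\infty}<r_0\}$, with the $C^\infty$ topology. For $\theta\in\Theta$ and $y\in\p\Omega$ put $y^\theta=y+\theta(y)\nu(y)$, and let $\Omega_\theta$ be the domain bounded by $\{y^\theta:y\in\p\Omega\}$.

\begin{theorem}\label{thm:generic}
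Let $d\geq2$ and $N\geq1$.
\begin{itemize}
\item[{\rm(i)}] On no domain does a set of fewer than $2N$ points determine $\cS_N$.
\item[{\rm(ii)}] Let $\p\Omega$ be connected, and let $z_1,\ldots,z_{2N}\in\p\Omega$ be any distinct points. For all $\theta$ in a residual, hence dense, subset of $\Theta$, the points $z_1^\theta,\ldots,z_{2N}^\theta$ determine $\cS_N$ on $\Omega_\theta$.
\end{itemize}
\end{theorem}

In particular, on a generic domain two sensors identify the location and the amplitude of every point source, from an arbitrarily short observation.

The proofs start from an algebraic criterion, which eliminates the amplitudes by Cramer's rule and Titchmarsh's convolution theorem. It is an analogue of the spark condition in sparse recovery \cite{DE}. The idea of passing to the Poisson kernel by the Laplace transform is taken from \cite{GJKL}. Theorem \ref{thm:general} rests on a rigidity lemma: a dimension count succeeds with $d+1$ sensors unless $\Omega$ is a ball. Theorem \ref{thm:generic} uses transversality in the manner of \cite{Henry,Uh}. Its new ingredient is that the variations of the Poisson kernels for different Laplace parameters give infinitely many independent conditions.

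Section \ref{sec:prelim} contains the criterion and the facts we need about the kernels. The three theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:disc} discusses what they leave open. We write $\nabla_z$ for the tangential gradient on $\p\Omega$, and $C$ for positive constants whose value may vary.

\section{Preliminaries on the direct problem}\label{sec:prelim}
\subsection{Representation of the flux and the rank criterion}
Let $K_\Omega$ be the Dirichlet heat kernel, let $(\lambda_n,\varphi_n)$ be the orthonormal Dirichlet eigenpairs, and put $\psi_n=-\p_\nu\varphi_n$. For $p\in\Omega$ and $z\in\p\Omega$ set
\[
k_{p,z}(t)=-\p_{\nu_z}K_\Omega(z,p,t)=\sum_{n=1}^\infty e^{-\lambda_nt}\varphi_n(p)\psi_n(z).
\]
This function is nonnegative, continuous on $[0,\infty)$ and exponentially decaying, and the flux of the solution of \eqref{eqn:heat} is
\[
-\p_\nu u(z,t)=\sum_j(g_j*k_{p_j,z})(t),
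\]
where $*$ is the convolution on $(0,t)$; see \cite[Section 2]{GJKL}. For $s\geq0$ let $G_s$ be the Dirichlet Green function of $s-\Delta$. For $x\in\Omega$ and distinct $y,z\in\p\Omega$ define
\[
P_s(x,z)=-\p_{\nu_z}G_s(x,z)=\int_0^\infty e^{-st}k_{x,z}(t)\d t,\qquad Q_s(y,z)=\p_{\nu_y}\p_{\nu_z}G_s(y,z).
\]
Both are positive by Hopf's lemma. The function $P_s(\cdot,z)$ and its derivatives in $z$ solve $\Delta v=sv$, are real analytic in $\Omega$, and extend smoothly to $\p\Omega\setminus\{z\}$, where they vanish.

\begin{lemma}\label{lem:analytic}
The following statements hold.
\begin{itemize}
\item[{\rm(i)}] The map $s\mapsto P_s(p,z)$ extends meromorphically to $\CC$. Its poles are simple and lie at the points $-\lambda$, with $\lambda$ an eigenvalue, and the residue there is $\sum_{\lambda_n=\lambda}\varphi_n(p)\psi_n(z)$.
\item[{\rm(ii)}] Let $D$ be a finite linear combination of convolution products of kernels $k_{p,z}$. If $D$ vanishes on an interval $(0,\delta)$, then its Laplace transform $\widehat D$ vanishes identically.
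\end{itemize}
\end{lemma}
\begin{proof}
Elliptic estimates bound $\varphi_n(p)\psi_n(z)$ by a power of $\lambda_n$. By Weyl's law, for large $m$ we therefore have the absolutely convergent expansion
\[
\p_s^mP_s(p,z)=(-1)^mm!\sum_{n=1}^\infty\frac{\varphi_n(p)\psi_n(z)}{(s+\lambda_n)^{m+1}}.
\]
Integrating $m$ times gives (i). The series is bounded in the sector $|\arg s|\leq3\pi/4$, so $P_s$, and with it $\widehat D$, grows at most polynomially there. Choose $q\geq1$ such that $(1+s)^{-q}\widehat D(s)=O(|s|^{-2})$ in the sector. This is the Laplace transform of $D_q=D*(t^{q-1}e^{-t}/(q-1)!)$. Rotating the contour of the inversion integral to the rays $\arg s=\pm3\pi/4$ shows that $D_q$ is real analytic on $(0,\infty)$. If $D=0$ on $(0,\delta)$, then so is $D_q$. Hence $D_q\equiv0$ and $\widehat D\equiv0$.
\end{proof}

Let $Z=\{z_1,\ldots,z_L\}$. We call distinct points $p_1,\ldots,p_M\in\Omega$ \emph{dependent} if the $L\times M$ matrix $[P_s(p_j,z_\ell)]_{\ell,j}$ has rank less than $M$ for every $s\geq0$.

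\begin{proposition}\label{prop:rank}
There is a nonzero source $\sum_{j=1}^Mg_j(t)\delta(x-p_j)$ whose flux vanishes on $Z\times(0,T)$ if and only if $p_1,\ldots,p_M$ are dependent. Consequently, $Z$ determines $\cS_N$ if and only if no $2N$ distinct points are dependent. Also, $Z$ determines $g(t)\delta(x-p)$ in $\cS_1$ for all $g$ if $p$ belongs to no dependent pair.
\end{proposition}
\begin{proof}
Suppose that the flux vanishes and that some $M\times M$ minor is not identically zero. This minor is $\widehat D$, where $D$ is the corresponding determinant of the kernels $k_{p_j,z_\ell}$, with convolution as the product. Convolving the equations $\sum_jg_j*k_{p_j,z_\ell}=0$ with the cofactors and summing gives $D*g_j=0$ on $(0,T)$ for every $j$. Titchmarsh's theorem \cite{Ti} states that if $f,g\in L^1(0,T)$ and $f*g=0$ on $(0,T)$, then $f=0$ on $(0,T_1)$ and $g=0$ on $(0,T_2)$ almost everywhere, for some $T_1,T_2\geq0$ with $T_1+T_2\geq T$. By Lemma \ref{lem:analytic}(ii), $D$ vanishes on no interval $(0,\delta)$. So $g_j=0$.

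Conversely, let the points be dependent, and let $r$ be the largest rank of the matrix for $s\geq0$. Then $1\leq r<M$, and we may assume that the leading $r\times r$ minor is not identically zero. For $j\leq r+1$, let $(-1)^jg_j$ be the convolution determinant formed from the first $r$ rows and the first $r+1$ columns, with column $j$ deleted. Put $g_j=0$ for $j>r+1$. The Laplace transform of $\sum_jg_j*k_{p_j,z_\ell}$ is, up to sign, a determinant of order $r+1$, which vanishes. By Lemma \ref{lem:analytic}(ii), $g_{r+1}$ is not zero on $(0,T)$.

The remaining assertions follow by linearity, since $\cS_{2N}=\cS_N-\cS_N$.
\end{proof}

\subsection{Asymptotics of Green's function and the Poisson kernel}
For $x,y\in\overline\Omega$ let $\rho(x,y)$ be the infimum of the lengths of the paths from $x$ to $y$ that lie in $\Omega$ except for their endpoints. Since $\p\Omega$ is smooth, $\rho$ is continuous on $\overline\Omega\times\overline\Omega$. For $x\neq y$, let $H_s(x,y)$ stand for $G_s$, $P_s$ or $Q_s$, according as none, one or both of the points lie on $\p\Omega$. The next lemma is a boundary version of Varadhan's principle \cite{V}.

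\begin{lemma}\label{lem:large}
The following statements hold.
\begin{itemize}
\item[{\rm(i)}] For $x\in\Omega$ and all large $s$, we have $|\nabla_z\log P_s(x,z)|\leq C\sqrt s$ on $\p\Omega$.
\item[{\rm(ii)}] For distinct $x,y\in\overline\Omega$,
\[
-\rho(x,y)\leq\liminf_{s\to\infty}\frac{\log H_s(x,y)}{\sqrt s}\leq\limsup_{s\to\infty}\frac{\log H_s(x,y)}{\sqrt s}\leq-|x-y|.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Put $\varepsilon=s^{-1/2}$. Let $v>0$ solve $\Delta v=sv$ in a fixed neighborhood of $z\in\p\Omega$ in $\Omega$ and vanish on $\p\Omega$ there. Dilation by $1/\varepsilon$ turns the equation into $\Delta v=v$, in domains with uniformly smooth boundaries. The Carleson estimate \cite{CFMS}, applied to the harmonic function $v(x)\cos x_0$ for $|x_0|<\pi/2$, bounds $v$ near the boundary point by its value at unit distance along the normal. Together with Schauder estimates and Hopf's barrier \cite{GT}, this gives, for small $\varepsilon$,
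\[
C^{-1}v(z-\varepsilon\nu)\leq\varepsilon|\p_\nu v(z)|\leq Cv(z-\varepsilon\nu),\qquad\varepsilon^2|\nabla_z\p_\nu v(z)|\leq Cv(z-\varepsilon\nu).
\]
Taking $v=G_s(x,\cdot)$ proves (i). A Harnack chain of $O(t/\varepsilon)$ balls along the normal then gives, for small fixed $t>0$,
\[
\big|\varepsilon\log|\p_\nu v(z)|-\varepsilon\log v(z-t\nu)\big|\leq Ct+C\varepsilon|\log\varepsilon|.
\]
Applying this in each boundary variable, and letting first $s\to\infty$ and then $t\to0$, reduces (ii) to the case $x,y\in\Omega$.

Let $\Phi_s(|x-y|)$ be the fundamental solution of $s-\Delta$ in $\RR^d$, so that $\varepsilon\log\Phi_s(R)\to-R$. The upper bound follows from $G_s\leq\Phi_s$. For the lower bound, the maximum principle in $B(x,2\eta)\subset\Omega$ gives $G_s(x,x')\geq\Phi_s(\eta)-\Phi_s(2\eta)$ when $|x'-x|=\eta$. Hence $\varepsilon\log G_s(x,x')\geq-\eta-o(1)$. Next, solutions of $\Delta v=sv$ have the mean value property $\int_{B(w,R)}v=V_s(R)v(w)$, where $\varepsilon\log V_s(R)\to R$. If $v$ is a positive solution in $B(w,R)$ and $R=|w-w'|+\eta'$ with $\eta'>0$, then $V_s(\eta')v(w')\leq V_s(R)v(w)$. Thus
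\[
\varepsilon\log v(w)\geq\varepsilon\log v(w')-|w-w'|-o(1).
\]
Now take any path from $x$ to $y$ in $\Omega$, and let $x'$ be its last point with $|x'-x|=\eta$. Applying the last inequality to $v=G_s(x,\cdot)$ along a fine partition of the rest of the path proves the lower bound.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $d\geq3$ and $z\in\p\Omega$. Choose coordinates $x=(x',x_d)$ with $z=0$ and $\nu(z)=-e_d$. There is $c_d>0$ such that, for $x_d>0$ and $\varepsilon\to0$,
\[
\varepsilon^{d-1}P_0(\varepsilon x,z)\to c_d\frac{x_d}{|x|^d},\qquad\varepsilon^d(\nabla_zP_0)(\varepsilon x,z)\to d\,c_d\frac{x_d\,x'}{|x|^{d+2}}.
\]
\end{lemma}
\begin{proof}
The function $y\mapsto\varepsilon^{d-2}G_0(\varepsilon x,\varepsilon y)$ is the Green function of $\Omega/\varepsilon$ with pole $x$. It lies between $0$ and the fundamental solution, and differs from the latter by a uniformly bounded harmonic function. By Schauder estimates, subsequences converge locally in $C^2$ up to the boundary, away from $x$. Every limit vanishes on $\{y_d=0\}$ and at infinity, so it is the Green function of the half space. Differentiating at $y=0$ gives both limits.
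\end{proof}

\subsection{Zeros of the stationary flux}
\begin{lemma}\label{lem:order}
Let $p_1,\ldots,p_M\in\Omega$ be distinct and $0\neq a\in\RR^M$. Then $\sum_ja_jP_0(p_j,\cdot)$ has no zero of infinite order on $\p\Omega$.
\end{lemma}
\begin{proof}
The function in question is $-\p_\nu v$, where $v=\sum_ja_jG_0(p_j,\cdot)$. If it vanished to infinite order at $z$, the equation $\Delta v=0$ would force all derivatives of $v$ to vanish at $z$. In boundary normal coordinates, the odd reflection of $v$ solves an elliptic equation in divergence form with Lipschitz coefficients. A solution of such an equation with a zero of infinite order vanishes identically \cite{GL}. Thus $v=0$ on $\Omega\setminus\{p_1,\ldots,p_M\}$, which is absurd since $v$ is unbounded.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $X$ be a smooth manifold and $f\in C^\infty(X\times\p\Omega)$. Suppose that no function $f(\xi,\cdot)$ has a zero of infinite order. Then
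\[
\{(\xi,z_1,\ldots,z_L):f(\xi,z_1)=\cdots=f(\xi,z_L)=0\}
\]
is covered by the images of countably many smooth maps $(\xi,\eta)\mapsto(\xi,\sigma(\xi,\eta))$, defined on open subsets of $X\times\RR^{L(d-2)}$.
\end{lemma}
\begin{proof}
It suffices to treat $L=1$. In local coordinates, every zero of $f$ belongs to one of the countably many sets $\{\p_z^\alpha f=0,\ \nabla_z\p_z^\alpha f\neq0\}$. By the implicit function theorem, each of these is locally a graph of the required form.
\end{proof}

\section{Proof of the main results}\label{sec:proof}
\subsection{Proof of Theorem \ref{thm:special}}
\begin{proof}
(i) By rotation invariance, $k_{p,z}$ depends on $z$ only through $p\cdot z$. Suppose that $p\neq\widetilde p$ and that
\begin{equation}\label{eqn:axis}
\mbox{both $p\cdot z$ and $\widetilde p\cdot z$ are constant for $z\in Z$.}
\end{equation}
Then the sources at $p$ and $\widetilde p$ with the amplitudes $g=k_{\widetilde p,z_1}$ and $\widetilde g=k_{p,z_1}$, respectively, produce the same data. If $Z$ lies in a hyperplane with unit normal $e$, this applies to $p=0$ and $\widetilde p=e/2$.

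Conversely, let $Z$ span $\RR^d$ and let $p\neq\widetilde p$ be dependent. We prove \eqref{eqn:axis}. Since $P_0(p,z)$ is a constant multiple of $(1-|p|^2)|z-p|^{-d}$, there is $\kappa>0$ with $|z-p|^2=\kappa|z-\widetilde p|^2$ on $Z$. Equivalently,
\[
(p-\kappa\widetilde p)\cdot z=c:=\tfrac12\big(1+|p|^2-\kappa(1+|\widetilde p|^2)\big),\quad z\in Z.
\]
If $c=0$, then $p=\kappa\widetilde p$ and $(1-\kappa)(1-\kappa|\widetilde p|^2)=0$. As $\kappa|\widetilde p|^2=|p||\widetilde p|<1$, this gives $p=\widetilde p$. So $c\neq0$.

The second Dirichlet eigenspace of the ball is spanned by the functions $R(|x|)x_i$, where $R(r)=r^{-d/2}J_{d/2}(\sqrt{\lambda_2}r)$ is positive on $[0,1)$. By Lemma \ref{lem:analytic}(i), the residue of $P_s(p,z)$ at $-\lambda_2$ is a fixed nonzero multiple of $R(|p|)\,p\cdot z$. All $2\times2$ minors vanish identically in $s$, so their double poles vanish. Hence the vectors $(p\cdot z)_{z\in Z}$ and $(\widetilde p\cdot z)_{z\in Z}$ span a space of dimension at most one. This space contains $(c,\ldots,c)\neq0$, which proves \eqref{eqn:axis}.

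The set of $x\in\Omega$ for which $x\cdot z$ is constant on $Z$ is $\{0\}$ if $Z$ lies in no affine hyperplane. It is the equidistant diameter if $Z$ consists of $d$ linearly independent points. Proposition \ref{prop:rank} now gives (i).

(ii) We use a nodal domain count of the kind familiar from \cite{Ch}. Let $z_1,\ldots,z_L$ lie on one component of $\p\Omega$, and let $p_1,\ldots,p_M$ be dependent. Then there is $a\neq0$ such that $v=\sum_ja_jG_0(p_j,\cdot)$ satisfies $\p_\nu v(z_\ell)=0$ for all $\ell$. By the maximum principle, each component of $\{v>0\}$ or $\{v<0\}$ contains a pole of $v$. So there are at most $M$ such components.

By Lemma \ref{lem:order}, the Taylor series of $v$ at $z_\ell$ is not zero. Its lowest term is a homogeneous harmonic polynomial of degree $k\geq2$ that vanishes on the tangent line. In polar coordinates $(r,\vartheta)$ based on that line, it is a multiple of $r^k\sin k\vartheta$, and so takes both signs on the inner half plane. Thus three short segments leave $z_\ell$: one into a component of $\{v>0\}$, one into a component of $\{v<0\}$, and one into the component of $\RR^2\setminus\overline\Omega$ that borders all the sensors. In each of these at most $M+1$ regions, prolong the segments to arcs that meet only at one common endpoint. We obtain a simple planar bipartite graph with $3L$ edges and at most $L+M+1$ vertices. Euler's formula gives $3L\leq2(L+M+1)-4$, that is, $L\leq2M-2$. Hence no $2N$ points are dependent when $L\geq4N-1$.

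Finally, on the disc take $2N-1$ pairs of sensors symmetric about a diameter, and $2N$ points on that diameter. The matrix has at most $2N-1$ different rows, so the points are dependent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
For fixed $p\in\Omega$ put $h_s(x,z)=P_s(x,z)/P_s(p,z)$. The pair $p,x$ is dependent precisely when, for each $s\geq0$, the function $h_s(x,\cdot)$ is constant on $Z$. Each further sensor should therefore impose at least two conditions, except on the closed set
\[
\mathcal R_p=\{(x,z)\in\Omega\times\p\Omega:\ \nabla_zh_s(x,z)\wedge\nabla_zh_{s'}(x,z)=0\mbox{ for all }s,s'\geq0\}.
\]

\begin{lemma}\label{lem:rigid}
Let $d\geq3$. If $\mathcal R_p$ has positive measure, then $\Omega$ is a ball.
\end{lemma}
\begin{proof}
The conditions defining $\mathcal R_p$ are real analytic in $x$. By Fubini's theorem, the closed set $E=\{z:\Omega\times\{z\}\subset\mathcal R_p\}$ has positive measure. We proceed in three steps.

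\noindent\textbf{Step 1}. We let $s\to\infty$. Choose $z^*\in E$ such that $E$ has positive measure in every neighborhood of $z^*$. There are a neighborhood $\Gamma\subset\p\Omega$ of $z^*$ and a ball $O\subset\Omega$, centered on the inner normal at $z^*$, such that every segment $[x,z)$ with $x\in O$ and $z\in\Gamma$ lies in $\Omega$. By Lemma \ref{lem:large}(i), there is a sequence $s_n\to\infty$ such that $s_n^{-1/2}\nabla_z\log P_{s_n}(p,\cdot)$ converges weakly-$*$ in $L^\infty(\p\Omega)$ to a tangent field $\beta$.

For $x\in O$, Lemma \ref{lem:large} shows that the functions $s_n^{-1/2}\log P_{s_n}(x,\cdot)$ are uniformly Lipschitz and converge to $-|x-\cdot|$ on $\Gamma$. So their gradients converge weakly-$*$ to $\pi_z(x-z)/|x-z|$, where $\pi_z$ is the projection onto the tangent space at $z$. On $E$ we have $\nabla_z\log h_{s_n}\wedge\nabla_z\log h_0=0$. Dividing by $\sqrt{s_n}$ and passing to the limit gives
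\begin{equation}\label{eqn:wedge}
\Big(\frac{\pi_z(x-z)}{|x-z|}-\beta(z)\Big)\wedge\nabla_z\log h_0(x,z)=0
\end{equation}
for almost every $z\in E\cap\Gamma$. Using a countable dense set of points $x\in O$, and then analyticity in $x$, we obtain a set $E'\subset E$ of positive measure such that \eqref{eqn:wedge} holds for all $z\in E'$ and all $x\in\Omega$.

\noindent\textbf{Step 2}. We show that $\Omega$ is invariant under the rotations about the normal line at any $z\in E'$. Use the coordinates of Lemma \ref{lem:blowup}, and put
\[
W(x)=P_0(x,z)\nabla_z\log h_0(x,z)=\nabla_zP_0(x,z)-bP_0(x,z),\qquad b=\nabla_z\log P_0(p,z).
\]
The function $W\colon\Omega\to\RR^{d-1}$ is harmonic and vanishes on $\p\Omega\setminus\{z\}$. By Lemma \ref{lem:blowup}, $\varepsilon^dW(\varepsilon x)$ tends to a positive multiple of $x'$. In particular $W\not\equiv0$, and \eqref{eqn:wedge} gives $\beta(z)\wedge x'=0$ for all $x'\in\RR^{d-1}$. Since $d-1\geq2$, we get $\beta(z)=0$. Thus
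\begin{equation}\label{eqn:W}
W(x)=\phi(x)x',\qquad\phi\in C^\infty(\overline\Omega\setminus\{x'=0\}).
\end{equation}
Harmonicity means that $x_i\Delta\phi+2\p_i\phi=0$ for $i<d$. Hence $(x_i\p_j-x_j\p_i)\phi=0$ for $i,j<d$. Now $\phi$ vanishes on $\p\Omega\setminus\{x'=0\}$. Its gradient cannot vanish on a nonempty open part of $\p\Omega$, since $W$ would have zero Cauchy data there. So $\nabla\phi$ is a nonzero normal vector on a dense subset of $\p\Omega$. The fields $x_i\p_j-x_j\p_i$ are therefore tangent to $\p\Omega$, and the claim follows.

\noindent\textbf{Step 3}. All these axes pass through the barycenter of $\Omega$, and at least two of them are different because $E'$ is not contained in a line. The subalgebra $\mathfrak{so}(d-1)$ is maximal in $\mathfrak{so}(d)$, since it acts irreducibly on its complement $\RR^{d-1}$. Hence $\Omega$ is invariant under all rotations about its barycenter, and is a ball or a spherical shell.

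Suppose it is a shell. By symmetry $\nabla_zP_0(x,z)$ is parallel to $x'$, so \eqref{eqn:W} gives $b\wedge x'=0$ for all $x\in\Omega$, and $b=0$. Thus $\nabla_zP_0(p,\cdot)=0$ on $E'$. By analyticity, $P_0(p,\cdot)$ is constant on one of the two boundary spheres. On that sphere $G_0(p,\cdot)$ has the Cauchy data of a radial harmonic function, so the two agree in $\Omega\setminus\{p\}$. This contradicts the singularity at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $d=2$, everything follows from Theorem \ref{thm:special}(ii). Let $d\geq3$. If $\Omega$ is a ball, the assertions on $\cS_1$ follow from Theorem \ref{thm:special}(i). So for these assertions we may assume, by Lemma \ref{lem:rigid}, that every $\mathcal R_p$ is a null set.

(i) By Proposition \ref{prop:rank}, it suffices to show that the set of $(x,z_0,\ldots,z_d)$ with $x\neq p$ and
\[
h_s(x,z_0)=h_s(x,z_1)=\cdots=h_s(x,z_d)\quad\mbox{for all }s\geq0
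\]
projects to a null subset of $(\p\Omega)^{d+1}$. This manifold has dimension $d^2-1$. By Lemma \ref{lem:order}, Lemma \ref{lem:cover} applies to
\[
f((x,w),z)=h_0(x,z)-h_0(x,w),\qquad(x,w)\in X=(\Omega\setminus\{p\})\times\p\Omega.
\]

First consider the tuples with $(x,z_0)\in\mathcal R_p$. Take $w=z_0$. Then $(z_0,\ldots,z_d)$ lies in the image of one of countably many smooth maps, defined on open subsets of $X\times\RR^{d(d-2)}$. This space has dimension $2d-1+d(d-2)=d^2-1$, and only the null set $\mathcal R_p\times\RR^{d(d-2)}$ of parameters is used. A smooth map between manifolds of equal dimension takes null sets to null sets.

Next consider the tuples with $(x,z_0)\notin\mathcal R_p$. By continuity there are rational $s,s'$ for which $\nabla_zh_s$ and $\nabla_zh_{s'}$ are independent at $(x,z_0)$. The two equations $h_s(x,z_0)=h_s(x,z_1)$ and $h_{s'}(x,z_0)=h_{s'}(x,z_1)$ locally express $z_0$ as a smooth function of $(x,z_1)$ and $d-3$ further parameters. Apply Lemma \ref{lem:cover} with $w=z_1$ to $z_2,\ldots,z_d$. The tuples are then covered by countably many smooth images of manifolds of dimension
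\[
(2d-1)+(d-3)+(d-1)(d-2)=d^2-2,
\]
and these images are null. This proves (i).

(ii) For $\cS_1$, repeat the argument with sensors $z_0,\ldots,z_{2d}$, treating $p$ as one more parameter. The closed set $\{(p,x,z):(x,z)\in\mathcal R_p\}$ is null by Fubini's theorem. In the first case the number of parameters is $3d-1+2d(d-2)=(2d+1)(d-1)$, the dimension of $(\p\Omega)^{2d+1}$, and again only a null set of them is used. In the second case there is one parameter fewer.

For $\cS_N$, put $M=2N$ and $L=M(d+1)$. If $p_1,\ldots,p_M$ are dependent, then some function $\sum_ja_jP_0(p_j,\cdot)$ with $|a|=1$ vanishes at all the sensors. The parameters $(p_1,\ldots,p_M,a)$ form a manifold of dimension $L-1$. By Lemmas \ref{lem:order} and \ref{lem:cover}, the corresponding sensor tuples are covered by countably many smooth images of manifolds of dimension $L-1+L(d-2)<L(d-1)$. They therefore form a null set.
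\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}
We first work on a domain whose boundary is connected and real analytic. Then $\p\Omega$ is the real part of a complex hypersurface $\Sigma\subset\CC^d$, defined near $\p\Omega$ and invariant under complex conjugation. We use two classical results on analytic continuation.
\begin{itemize}
\item[(a)] (Morrey and Nirenberg \cite{MN}.) Let $U$ be a neighborhood of a point at which the boundary of a domain is analytic. Every bounded harmonic function in the part of $U$ inside the domain that vanishes on the boundary extends holomorphically to a complex neighborhood of the point. The extension is bounded by $C$ times the supremum of the function. The neighborhood and $C$ do not depend on the function.
\item[(b)] (Lewy \cite{Lewy} and Vekua \cite{Vekua}.) Let $D\subset\CC$ be a simply connected domain, symmetric about the real axis and meeting it in an interval $J$. Let $\mu$ be holomorphic in $D\times D$. Let $w$ solve $w_{\zeta\bar\zeta}=\mu(\zeta,\bar\zeta)w$ in the upper half of $D$, be smooth up to $J$ and vanish on $J$. Then $w$ extends to a solution in $D$, and $w(\zeta)=\mathcal W(\zeta,\bar\zeta)$ with $\mathcal W$ holomorphic in $D\times D$.
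\end{itemize}

\begin{lemma}\label{lem:holo}
Let $\p\Omega$ be connected and analytic, let $p_1,\ldots,p_M\in\Omega$, and let $Z\subset\p\Omega$ be finite with at least two points.
\begin{itemize}
\item[{\rm(i)}] The functions $P_s(p_j,\cdot)$, $s\geq0$, extend holomorphically to a common neighborhood $\mathcal U$ of $\p\Omega$ in $\Sigma$, and are uniformly bounded there.
\item[{\rm(ii)}] Each component $I$ of $\p\Omega\setminus Z$ has a connected open neighborhood $\mathcal V_I\subset\mathcal U$ to which all the functions $Q_s(\cdot,z)|_I$, $s\geq0$, $z\in Z$, extend holomorphically. These neighborhoods can be chosen with connected union, however small $\mathcal U$ is.
\end{itemize}
\end{lemma}
\begin{proof}
If $\Delta v=sv$, then $v(x)\cos(\sqrt s\,x_0)$ is harmonic in $(x_0,x)$. Apply (a) in $\RR\times\Omega$, with $v=G_s(p_j,\cdot)\leq G_0(p_j,\cdot)$ and with $v=P_s(\cdot,z)\leq P_0(\cdot,z)$. This gives (i), and also the extension of $Q_s(\cdot,z)|_I$ to a neighborhood of $I$ that does not depend on $s$. If $d\geq3$ there is only one component, and (ii) follows.

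If $d=2$, the components are arcs, and we have to continue around their endpoints. Identify $\RR^2$ with $\CC$, and let $\chi$ be the holomorphic extension of the arclength parametrization of $\p\Omega$ to a small disc, with $\chi(0)$ an endpoint of $I$. We orient it so that the upper half disc is mapped into $\Omega$. Let $D$ be this disc, slit along the real radius that is not mapped into $I$, the center included. The function $w=P_s(\chi(\cdot),z)$ satisfies the assumptions of (b), with $\mu(\zeta,\zeta^*)=\frac s4\chi'(\zeta)\overline{\chi'(\overline{\zeta^*})}$. Hence $Q_s(\chi(t),z)=i(\p_\zeta\mathcal W-\p_{\zeta^*}\mathcal W)(t,t)$ extends holomorphically to $t\in D$. Let $\mathcal V_I$ consist of a thin neighborhood of $I$ and the slit discs at its two ends. The sets belonging to adjacent arcs overlap, so the union is connected.
\end{proof}

The next lemma is the key to the proof.

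\begin{lemma}\label{lem:infinite}
Let $\p\Omega$ be connected and analytic. Let $p_1,\ldots,p_M\in\Omega$ be distinct, and let $Z=\{z_1,\ldots,z_L\}$ with $L\geq2$. Let $s_n\to\infty$, and let $a_n\in\RR^M$ and $b_n\in\RR^L$ be nonzero vectors. Put
\[
A_n(y)=\sum_ja_{nj}P_{s_n}(p_j,y),\qquad B_n(y)=\sum_\ell b_{n\ell}Q_{s_n}(y,z_\ell).
\]
Then the products $A_nB_n$ span an infinite-dimensional space of functions on $\p\Omega\setminus Z$.
\end{lemma}
\begin{proof}
Suppose that the span is finite-dimensional. We pass to subsequences freely, and normalize so that $\max_j|a_{nj}|=\max_\ell|b_{n\ell}|=1$.

\noindent\textbf{Step 1}. We find the exponential rate of each factor on some part of the boundary. We may assume that $|b_{n\ell}|=1$ for a fixed sensor $z=z_\ell$. For boundary points $y\neq z$ close to $z$, the distance $\rho(y,z)$ is smaller than the Euclidean distance from $y$ to any other sensor. By Lemma \ref{lem:large}(ii) the term with index $\ell$ dominates, and
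\begin{equation}\label{eqn:B}
-\rho(y,z)\leq\liminf_{n\to\infty}\frac{\log|B_n(y)|}{\sqrt{s_n}}\leq\limsup_{n\to\infty}\frac{\log|B_n(y)|}{\sqrt{s_n}}\leq-|y-z|.
\end{equation}

We may also assume that $-s_n^{-1/2}\log|a_{nj}|\to c_j\in[0,\infty]$ for each $j$; at least one $c_j$ is zero. Let $y_0\in\p\Omega$ minimize $\min_j(c_j+|y-p_j|)$, and let $J$ be the set of indices attaining the minimum at $y_0$. For $j\in J$, the point $y_0$ is a nearest boundary point to $p_j$, so $p_j$ lies on the inner normal at $y_0$. Let $p$ be the farthest of these points from $y_0$, and let $c$ be its constant. Then $c_j=c+|p-p_j|$ for $j\in J$.

For boundary points $y\neq y_0$ near $y_0$ we have $c+|y-p|<c_j+|y-p_j|$ whenever $p_j\neq p$. This is the strict triangle inequality if $j\in J$, and follows by continuity otherwise. Moreover, the segment $[p,y)$ lies in $\Omega$, because $[p,y_0)$ does and meets $\p\Omega$ transversally. Lemma \ref{lem:large}(ii) gives, for such $y$,
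\begin{equation}\label{eqn:A}
\lim_{n\to\infty}\frac{\log|A_n(y)|}{\sqrt{s_n}}=-c-|y-p|.
\end{equation}

\noindent\textbf{Step 2}. We propagate \eqref{eqn:A} along the whole boundary. Take $\mathcal U$ in Lemma \ref{lem:holo} so small that $|y-p|$ has a holomorphic extension $R(y)$ to $\mathcal U$. For large $n$, neither $A_n$ nor $B_n$ vanishes identically, by Step 1. Each is the normal derivative of a solution of $\Delta v=s_nv$ with zero Dirichlet data. By unique continuation, neither vanishes on an open part of the boundary.

For each component $I$ of $\p\Omega\setminus Z$, the products $A_nB_n|_I$ thus extend to nonzero elements of a finite-dimensional space of holomorphic functions on $\mathcal V_I$. After division by their norms in this space, we may assume that they converge locally uniformly to some $f_I\not\equiv0$. The open set
\[
\mathcal V=\bigcup_I\big(\mathcal V_I\setminus f_I^{-1}(0)\big)
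\]
is connected, since the zero set of a nonzero holomorphic function is nowhere dense and does not disconnect a domain. It contains a dense subset of each $I$. On any compact subset of $\mathcal V$, the function $A_n$ has no zeros once $n$ is large.

Consequently the functions $s_n^{-1/2}\log|A_n|$ are eventually pluriharmonic on each relatively compact open subset of $\mathcal V$. They are uniformly bounded above by Lemma \ref{lem:holo}(i), and they have finite limits at some points by \eqref{eqn:A}. By Harnack's theorem, a subsequence converges locally uniformly on $\mathcal V$ to a pluriharmonic function $\Psi$.

Consider $\Psi+c+\Re R$ near a real point of $\mathcal V$ close to $y_0$. It is even under complex conjugation, because $A_n$ and $R$ are real on $\p\Omega$. It vanishes at the real points by \eqref{eqn:A}, and a pluriharmonic function with this property is odd under conjugation. So it vanishes near that point, and hence on $\mathcal V$. Thus \eqref{eqn:A} holds at every point of $\mathcal V\cap\p\Omega$.

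\noindent\textbf{Step 3}. We compare the two factors near $z$. Let $I$ be a component with $z\in\overline I$, and let $y,y'\in I\setminus f_I^{-1}(0)$ be close to $z$. The ratio $(A_nB_n)(y)/(A_nB_n)(y')$ has a finite nonzero limit. By \eqref{eqn:A} and \eqref{eqn:B},
\[
|y-p|-|y'-p|=\lim_{n\to\infty}\frac{\log|B_n(y)|-\log|B_n(y')|}{\sqrt{s_n}}\leq-|y-z|+\rho(y',z).
\]
Letting $y'\to z$ gives $|p-y|+|y-z|\leq|p-z|$, so $y$ lies on the segment $[p,z]$. By density, a whole neighborhood of $z$ in $\p\Omega$ lies on a segment that ends at $z$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
A matrix with fewer than $2N$ rows has rank less than $2N$, so (i) follows from Proposition \ref{prop:rank}. We prove (ii) in three steps.

\noindent\textbf{Step 1}. We reduce to compact sets of locations. For $1\leq r\leq2N$ and $n\geq1$, let $\mathcal K_{r,n}(\theta)$ be the compact set of $\mathbf p=(p_1,\ldots,p_r)\in\Omega_\theta^r$ whose points have distance at least $1/n$ from $\p\Omega_\theta$ and from each other. With $P_s^\theta$ the Poisson kernel of $\Omega_\theta$, put
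\begin{align*}
D_r(s;\mathbf p,\theta)&=\det[P^\theta_s(p_j,z_\ell^\theta)]_{\ell,j\leq r},\\
\Theta_{r,n}&=\{\theta\in\Theta:D_r(\cdot;\mathbf p,\theta)\not\equiv0\mbox{ for all }\mathbf p\in\mathcal K_{r,n}(\theta)\}.
\end{align*}
Pulling back to a fixed domain and using Schauder estimates shows that $D_r(s;\mathbf p,\theta)$ is continuous in $(\mathbf p,\theta)$, and smooth along smooth finite-dimensional families of domains; see \cite{Henry}. By compactness, $\Theta_{r,n}$ is open. We show by induction on $r$ that it is dense for every $n$. This suffices, because by Proposition \ref{prop:rank} every $\theta\in\bigcap_n\Theta_{2N,n}$ has the required property. The case $r=1$ holds since $P_s^\theta>0$.

\noindent\textbf{Step 2}. We compute the variation of the determinant. Let $r\geq2$. The $\theta$ for which $\p\Omega_\theta$ is analytic are dense, as one sees by approximating a defining function by polynomials. By the induction hypothesis, every nonempty open subset of $\Theta$ contains such a $\theta_1\in\Theta_{r-1,n+1}$. Write $\Omega_1=\Omega_{\theta_1}$ and $\mathcal K=\mathcal K_{r,n+1}(\theta_1)$. In this step $P_s$ and $Q_s$ refer to $\Omega_1$, and we write $Z=\{z_1,\ldots,z_r\}$ for the first $r$ sensors on $\p\Omega_1$.

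Move $\p\Omega_1$ with outward normal velocity $V\in C_c^\infty(\p\Omega_1\setminus Z)$. The derivative of $G_s(p,\cdot)$ solves $\Delta v=sv$ with boundary values $VP_s(p,\cdot)$. Taking its normal derivative at $z\in Z$ gives Hadamard's formula
\[
\dot P_s(p,z)=\int_{\p\Omega_1}V(y)P_s(p,y)Q_s(y,z)\d\sigma(y).
\]
Let $\mathbf p\in\mathcal K$ satisfy $D_r(\cdot;\mathbf p,\theta_1)\equiv0$. Since $\theta_1\in\Theta_{r-1,n+1}$, the matrix $[P_s(p_j,z_\ell)]$ has rank exactly $r-1$ for all $s$ outside a discrete set. For such $s$, its cofactor matrix has the form $[b_\ell(s)a_j(s)]$ with nonzero real vectors $a(s)$ and $b(s)$. Therefore
\[
\dot D_r(s;\mathbf p)=\int_{\p\Omega_1}V(y)\Big(\sum_ja_j(s)P_s(p_j,y)\Big)\Big(\sum_\ell b_\ell(s)Q_s(y,z_\ell)\Big)\d\sigma(y).
\]
Put $m=rd+1$. By Lemma \ref{lem:infinite}, there are $s_1,\ldots,s_m$ for which the products in this integral are linearly independent on $\p\Omega_1\setminus Z$. Hence there are $m$ velocities such that the $m\times m$ matrix of the derivatives of $D_r(s_1;\mathbf p),\ldots,D_r(s_m;\mathbf p)$ is invertible. With the same values $s_i$ and the same velocities, it stays invertible on a compact neighborhood of $\mathbf p$.

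\noindent\textbf{Step 3}. We conclude by counting dimensions. If no $\mathbf p$ as in Step 2 exists, then $\theta_1\in\Theta_{r,n}$. Otherwise these $\mathbf p$ form a compact set, which we cover by the interiors $U_i$ of finitely many of the neighborhoods just found. Let $V_1,\ldots,V_k$ be all the velocities involved. For $\tau$ in a small ball $B\subset\RR^k$ about the origin, the normal graph of $\sum_i\tau_iV_i$ over $\p\Omega_1$ bounds a domain $\Omega_{\theta(\tau)}$. The first $r$ sensors do not move, and $\theta(\tau)\to\theta_1$ as $\tau\to0$.

If $B$ is small enough, then $\mathcal K_{r,n}(\theta(\tau))\subset\mathcal K$, and $D_r(\cdot;\mathbf p,\theta(\tau))\not\equiv0$ for all $\mathbf p\in\mathcal K\setminus\bigcup_iU_i$. Moreover, on each $U_i\times B$ the map
\[
(\mathbf p,\tau)\mapsto\big(D_r(s_1;\mathbf p,\theta(\tau)),\ldots,D_r(s_m;\mathbf p,\theta(\tau))\big),
\]
formed with the values $s_1,\ldots,s_m$ belonging to $U_i$, is a submersion. Its zero set is a manifold of dimension $rd+k-m=k-1$, so its projection to $B$ is null. Thus $\theta(\tau)\in\Theta_{r,n}$ for almost every $\tau\in B$. This proves the density of $\Theta_{r,n}$ and the theorem.
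\end{proof}

\section{Examples and discussions}\label{sec:disc}
The exceptional set in Theorem \ref{thm:generic}(ii) cannot be removed, whatever the number of sources and the position of the sensors.

\begin{example}
Let $\Omega$ be the unit ball. Any $d$ sensors lie in an affine hyperplane, so they are equidistant from each point of the diameter orthogonal to it. For $2N$ points on that diameter, $d$ rows of the matrix $[P_s(p_j,z_\ell)]$ coincide. By Proposition \ref{prop:rank}, at least $2N+d-1$ sensors are needed to determine $\cS_N$. Yet by Theorem \ref{thm:generic}, $2N$ sensors suffice after a suitable, arbitrarily small, smooth perturbation of the ball.
\end{example}

One question on a single source remains open for $d\geq3$: does every smooth domain admit $d+1$ sensors that work for all locations at once? We have proved this for the ball and for generic domains with connected boundary. On an arbitrary domain we obtain it only for almost all locations, and need $2d+1$ sensors to cover all of them. We do not claim that the two counts in Theorem \ref{thm:general}(ii) are optimal. Finally, all the results concern uniqueness, and give no quantitative stability estimate.

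\end{document}
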